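\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sv}{\mathrm{sv}}

\title{The AdS Veneziano amplitude beyond single-valuedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the second curvature correction to gluon scattering on D7 branes in $AdS_5\times S^5/\mathbb{Z}_2$. Alday and Hansen determined it under the assumption that the world-sheet integrand is single-valued. We compute the one-loop energy of the folded open string and find that it excludes their solution. We then drop the assumption, classify the additional solutions of the dispersion relation and fix the amplitude. It contains an explicit extra term of weight four which is not single-valued. This changes the $D^6F^4$ interaction and the OPE data of massive strings. The lightest exchanged massive operator has dimension $\lambda^{1/4}+\frac12\lambda^{-1/4}+(\frac98-\frac32\zeta(3))\lambda^{-3/4}+\ldots$.
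\end{abstract}

\section{Introduction}

This paper concerns the tree-level scattering of four gluons on D7 branes which fill $AdS_5\times S^3$. Following \cite{ACHZ}, the amplitude is expanded in $\alpha'/R^2=1/\sqrt\lambda$ and each term is written as an integral over the boundary of the disk,
\beq
A=\sum_{k\geq0}\lambda^{-k/2}A^{(k)}\,,\qquad
A^{(k)}(S,T)=\frac1{S+T}\int_0^1dx\,x^{-S-1}(1-x)^{-T-1}G^{(k)}(S,T,x)\,.
\label{ws}
\eeq
Here $G^{(0)}=1$ and $G^{(k)}$ consists of multiple polylogarithms (MPLs) of weight up to $3k$. A dispersion relation in the dual CFT determines $G^{(1)}$ \cite{ACHZ}, but not $G^{(2)}$. Alday and Hansen \cite{AH} proposed that only single-valued MPLs (SVMPLs), restricted to the real line, should occur. This left one coefficient $c^{(2)}$, which localisation \cite{BCF} sets to zero. We denote their result by $A^{(2)}_\sv$.

That result has remained the highest order available. It obeys the AdS monodromy relations \cite{APS}, which were later shown to hold automatically for solutions of the bootstrap \cite{CDFP}. The first correction has been extended to Kaluza-Klein modes \cite{Wang}, and the single-valued ansatz has been used through second order in $AdS_4$ \cite{CDFP}. For closed strings, the terms of highest weight have been traced to a bosonic world-sheet model \cite{AHws,Afact}.

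The argument for single-valuedness treats curvature as an insertion of soft gravitons, and unfolds the integral over a graviton from the half plane to the plane. This is natural for tree diagrams on the world-sheet. In a loop diagram, however, the image terms of the Neumann propagators cannot all be removed by reflecting vertices. This heuristic remark suggests testing the proposal at one loop. A suitable quantity is the energy of the folded open string, whose quantum corrections were already suggested in \cite{AH} as a way to fix $c^{(2)}$.

We compute this energy at one loop. It agrees with $A^{(1)}$ and disagrees with $A^{(2)}_\sv$. Solving the bootstrap again without single-valuedness, we find
\beq
A^{(2)}=A^{(2)}_\sv+\int_0^1dx\,x^{-S}(1-x)^{-T}\left[\frac{T F_*(x)}{x}+\frac{S F_*(1-x)}{1-x}+\frac{(S+T)F_*\big(\frac{x}{x-1}\big)}{x(1-x)}\right],
\label{main}
\eeq
where $F_*(1/x)=F_*(x)$ and, for $-1\leq x<1$,
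\beq
F_*(x)=4\Li_4(x)-2\log|x|\Li_3(x)-4S_{2,2}(x)+4\zeta(3)\log(1-x)\,.
\label{Fstar}
\eeq
The Nielsen polylogarithms are $S_{j,2}(x)=\sum_{n>m>0}x^n/(n^{j+1}m)$. The function $F_*$ is not the restriction of an SVMPL, so the proposal of \cite{AH} fails at second order.

Our inputs are the MPL ansatz, the dispersion relation and the localisation constraint used in \cite{ACHZ,AH}, together with the semiclassical expansion of the string. As in those papers, the ansatz is an assumption. We take from \cite{AH} that $A_\sv^{(2)}$ is one solution of the dispersion relation, and study analytically the difference between two solutions. The constraints overdetermine this difference. In addition, \eqref{main} exactly saturates a positivity bound at the third mass level which plays no role in the derivation.

Section \ref{sec:setup} collects the constraints. The one-loop energy is derived in Section \ref{sec:loop} and the amplitude in Section \ref{sec:ws}. Section \ref{sec:checks} contains checks and the corrected CFT data, and Section \ref{sec:conc} some open questions. Appendix \ref{app:five} deals with terms of weight five.

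\section{Setup}
\label{sec:setup}

\subsection{Correlator}

The amplitude $A(S,T)=A(T,S)$ is the Borel transform of the colour-ordered Mellin amplitude of four moment maps in a 4d $\mathcal N=2$ SCFT with flavour group $G_F$. We use the conventions of \cite{AH} and set $U=-S-T$. The ansatz at second order is
\beq
G^{(2)}=\sum_{n=0}^6G^{(2)}_n\,,\qquad G^{(2)}_n=\frac1{(S+T)^2}\sum_jP_{n,j}(S,T)\,T_{n,j}(x)\,.
\label{ansatz}
\eeq
The $P_{n,j}$ are homogeneous polynomials of degree $n$ with rational coefficients. The $T_{n,j}$ run over all products, of total weight $n$, of multiple zeta values and MPLs $L_w(x)$ with letters $0,1$, where $dL_{aw}=L_w\,dx/(x-a)$. As usual, we treat $1,\zeta(3),\zeta(5)$ as linearly independent over $\mathbb Q$. For $G_F=SO(8)$ localisation gives \cite{BCF,ACHZ}
\beq
A^{(2)}(0,0)=48\zeta(2)^2\,.
\label{loc}
\eeq

\subsection{Dispersion relation}

The poles of $A$ at $S=\delta=1,2,\ldots$ are due to long multiplets of spin $\ell=\delta-1,\delta-3,\ldots$. We write $\tau_j$ and $f_j$ for the coefficients in the expansions of their twist and rescaled OPE coefficient \cite{AH},
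\beq
\Delta-\ell=\sqrt\delta\,\lambda^{\frac14}+\sum_{j\geq1}\tau_j\lambda^{\frac{1-j}4}\,,\qquad f=\sum_{j\geq0}f_j\lambda^{-\frac j4}\,.
\eeq
At leading order one operator contributes to the poles through the flat space exchange
\beq
\frac{f}{\mu(\mu-S)}\,\frac{C^{(1)}_\ell(1+2T/\mu)}{\ell+1}\,,\qquad\mu=\frac{\Delta^2}{\sqrt\lambda}\,,
\label{kernel}
\eeq
with $C^{(1)}_\ell$ a Gegenbauer polynomial. The leading Regge trajectory $\ell=\delta-1$ is non-degenerate, and on it $A^{(1)}$ gives \cite{ACHZ}
\beq
\Delta^2=\delta\sqrt\lambda+1+\tfrac32\delta(\delta-1)+\frac{\gamma(\delta)}{\sqrt\lambda}+O(\lambda^{-1})\,.
\label{gamma}
\eeq
The function $\gamma$ is encoded in $A^{(2)}$. Squaring the dimension found in \cite{AH}, we have for the single-valued family
\begin{align}
\gamma_\sv&=-\tfrac34\delta^3-\left(\tfrac{21}8+7\zeta(3)\right)\delta^2+\tfrac{31}8\delta+c^{(2)}\left[\left(\tfrac{19}8+\tfrac{17}4\zeta(3)\right)\delta^2-\tfrac{11}8\delta\right],\nonumber\\
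A^{(2)}_\sv(0,0)&=\left(48-\tfrac32c^{(2)}\right)\zeta(2)^2\,.
\label{AHdata}
\end{align}

Let $B=A^{(2)}-A^{(2)}_\sv$, with $c^{(2)}=0$ in the second term. The two amplitudes share all data of lower order. They can differ only in $\langle f_4\rangle$, $\langle f_0\tau_4+f_2\tau_2\rangle$ and $\langle f_0\tau_2^2\rangle$, where brackets denote sums over degenerate operators. The polar part of $B$ at $S=\delta$ is therefore a linear combination of \eqref{kernel} and its first two $\mu$-derivatives at $\mu=\delta$. Up to regular terms, the argument of $C_\ell^{(1)}$ may be replaced by $(T-U)/\mu$. Since the massless pole is contained entirely in $A^{(0)}$, we obtain four conditions.
\begin{itemize}
\item[(i)] $B(S,T)=B(T,S)$, and the poles at $S=\delta$ have order at most three.
\item[(ii)] $B(S,T)+(-1)^\delta B(S,U)$ is regular at $S=\delta$.
\item[(iii)] $B$ has no pole at $S=0$.
\item[(iv)] The polar part at $S=\delta$ is a polynomial in $T$ of degree at most $\delta-1$. The coefficient of $T^{\delta-1}$ has no triple pole, because the leading trajectory is non-degenerate.
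\end{itemize}
Conversely, any $B$ with these properties can be absorbed into the three averages. We write the term of highest degree in the polar part as
\beq
\frac{T^{\delta-1}}{\delta!}\int_0^1dx\,x^{\delta-S-1}\,\Gamma\,,\qquad\Gamma=\Gamma_0+\Gamma_1\log x+\Gamma_2\log^2x\,,
\label{Gamma}
\eeq
so that $A^{(0)}$ has $\Gamma=1$, and (iv) requires $\Gamma_2=0$. The corresponding term of \eqref{kernel} is proportional to $f\mu^{-\delta}/(\mu-S)$. Adding $B$ thus changes the data of the leading trajectory by
\beq
\gamma\to\gamma+\Gamma_1\,,\qquad f_4\to f_4+(\Gamma_0+\Gamma_1)f_0\,.
\label{shift}
\eeq

\section{Folded open string at one loop}
\label{sec:loop}

For $\delta\sim\sqrt\lambda$ the leading trajectory is described by a spinning string. The $\delta^3$ term of $\gamma$ is classical, the $\delta^2$ term arises at one loop, and the linear term requires two loops. We obtain the one-loop term by comparing the open string with its closed double.

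\subsection{Doubling}

The closed folded string in $AdS_3\times S^1$ is \cite{FT}
\beq
t=\kappa\tau\,,\quad\phi=w\tau\,,\quad\varphi=\nu\tau\,,\quad\rho'^2=(\kappa^2-\nu^2)\cosh^2\rho-(w^2-\nu^2)\sinh^2\rho\,,
\eeq
with folds at $\sigma=0,\pi$. We take the circle $\varphi$ inside the $S^3$ of the brane. The half $0\leq\sigma\leq\pi$ is then an open string solution \cite{Stef,ACHZ}, with energy, spin and R-charge
\beq
E=\tfrac12\sqrt\lambda\,\kappa\,\overline{\cosh^2\rho}\,,\qquad\delta=\tfrac12\sqrt\lambda\,w\,\overline{\sinh^2\rho}\,,\qquad J=\tfrac12\sqrt\lambda\,\nu\,.
\eeq
The bar is the average over $\sigma$. The closed string has spin $2\delta$ and R-charge $2J$, and its energy $E_c$ is known \cite{Basso,GV,GLSV}:
\beq
\tfrac14E_c^2=J^2+\delta\left(\sqrt\lambda-\frac12+\frac{16J^2-1}{8\sqrt\lambda}\right)+\delta^2\left(\frac32+\frac{\frac38-3\zeta(3)}{\sqrt\lambda}\right)-\frac{3\delta^3}{4\sqrt\lambda}+O(\lambda^{-1})\,.
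\label{closed}
\eeq

The background and the closed solution are invariant under $\mathcal P=\Omega(-1)^{F_L}R_{89}$. Here $\Omega$ sends $\sigma\to-\sigma$, and $R_{89}$ is a rotation by $\pi$ of the two directions normal to the brane. The fluctuations that obey D7 boundary conditions are exactly the closed string fluctuations with $\mathcal P=1$. Let $\omega$ be the frequency of a positive norm mode in the co-rotating frame, that is, the eigenvalue of $\kappa E-w\delta-\nu J$. The one-loop energy is $\frac1{2\kappa}\sum(-1)^F\omega$. Inserting the projector $\frac12(1+\mathcal P)$ gives, to one-loop accuracy,
\beq
E=\tfrac12E_c+\frac1{4\kappa}\sum_{\rm closed}(-1)^F\,\mathcal P\,\omega\,.
\label{trace}
\eeq
Only modes which are not paired with a mode of opposite parity contribute to this sum. We now show that there are finitely many. We work at $\nu>0$ and small spin.

\subsection{Unpaired modes}

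\paragraph{Fermions.} Let $7$ be a direction on $S^3$ normal to the circle $\varphi$. The rotation $R_{78}$ by $\pi$ is a symmetry of the closed solution. On spinors it anticommutes with $R_{89}$, and hence with $\mathcal P$. It exchanges even and odd modes of equal frequency, so the fermions do not contribute.

\paragraph{Sphere.} The four transverse modes on $S^5$ are free fields of mass $\nu$. Two are Neumann and two are Dirichlet, and their contributions cancel.

\paragraph{Directions normal to $AdS_3$.} Each of these two fields obeys \cite{FT}
\beq
-\psi''+(2\rho'^2+\nu^2)\psi=\omega^2\psi\,.
\eeq
This is the one-gap Lam\'e equation \cite{BDFPT}. Apart from the three band edges, every periodic eigenvalue is double, with one even and one odd eigenfunction. Using $\rho''=(\kappa^2-w^2)\sinh\rho\cosh\rho$, one checks that the band edges are
\beq
\psi=\cosh\rho\,,\ \ \sinh\rho\,,\ \ \rho'\qquad\text{with}\qquad\omega=\kappa\,,\ \ w\,,\ \ \sqrt{w^2+\kappa^2-\nu^2}\,.
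\eeq
The first two are even and the third is odd. The two fields together contribute $2(\kappa+w-\sqrt{w^2+\kappa^2-\nu^2})$.

\paragraph{Directions in $AdS_3\times S^1$.} There are two physical polarisations. We construct them from the Lax connection, in the spirit of \cite{GVie}. Describe $AdS_3$ by $g\in SL(2,\mathbb R)$, let $j_\pm=g^{-1}\partial_\pm g$, and perturb $g\to g(1+\xi)$. Suppose that for some $z$
\beq
\partial_\pm\xi+\frac{[j_\pm,\xi]}{1\mp z}=0\,.
\label{lax}
\eeq
Then $j_\pm$ changes by $\pm z\,\partial_\pm\xi$. This preserves both the equation of motion $\partial_+j_-+\partial_-j_+=0$ and the Virasoro constraints. The reflection $\mathcal P$ acts as $z\to-z$.

In the point-like limit $\kappa\to\nu$, $w\to\sqrt{1+\nu^2}$, the modes are plane waves $e^{in\sigma}$ with $\omega=\sqrt{n^2+\nu^2}\pm w$. For $n\neq0$ they solve \eqref{lax}, with $z$ a simple root of $2\nu z/(z^2-1)=\pm n$. A stationary solution of \eqref{lax} is an eigenvector of the co-rotating time component of the connection. If $\omega\neq0$ its eigenvalue is simple, so its Bloch momentum is analytic in $z$ and in the amplitude of the string. By the implicit function theorem each such periodic mode persists at small spin. Its mirror image has the same frequency, and is independent of it because the two reduce to $e^{\pm in\sigma}$. All these modes are therefore paired.

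Two cases remain. The pair with $n=\pm1$ and $\omega=0$ is the one excited in the background. Its even member is the zero mode that shifts $\phi$, and its odd member is removed by level matching, so it does not contribute. The two modes with $n=0$ are generated by the raising operators of $SO(2,2)$. They are even and have exact frequencies $\kappa\pm w$. This sector contributes $2\kappa$.

\subsection{Result}

Inserting these contributions into \eqref{trace}, we find
\beq
E=\tfrac12E_c+1+\frac{w-\sqrt{w^2+\kappa^2-\nu^2}}{2\kappa}\,.
\label{Eopen}
\eeq
At zero spin this is $E=J+1$, the known BPS ground state of the open string \cite{BGMNN}. For $J=1$ that state is the moment map. Its excitation with spin $\delta$ is the $SU(2)_R$ triplet obtained by acting with $Q\bar Q$ on a singlet primary of spin $\delta-1$. The leading trajectory thus has $\Delta=E-1$ and $J=1$.

The last term of \eqref{Eopen} adds $\frac12\sqrt\lambda\;\overline{\cosh^2\rho}\,(w-\sqrt{w^2+\kappa^2-\nu^2})$ to $\Delta^2$. This is analytic in $\nu^2=4J^2/\lambda$ and in $\mathcal S=2\delta/\sqrt\lambda$, so at our order we can set $\nu=0$. In terms of complete elliptic integrals of modulus $k=\kappa/w$,
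\beq
w=\frac2\pi\mathbb K\,,\qquad w\,\overline{\cosh^2\rho}=w+\mathcal S=\frac2\pi\frac{\mathbb E}{1-k^2}=1+\frac34k^2+\ldots\,,\qquad\mathcal S=\frac{k^2}2+\frac{9k^4}{16}+\ldots\,.
\eeq
The addition to $\Delta^2$ is then
\beq
\tfrac12\sqrt\lambda\,(w+\mathcal S)\left(1-\sqrt{1+k^2}\right)=\tfrac12\sqrt\lambda\left(-\mathcal S+\tfrac54\mathcal S^2+\ldots\right)=-\delta+\frac{5\delta^2}{2\sqrt\lambda}+\ldots\,.
\eeq
Combined with \eqref{closed}, the first term gives the coefficient $-\frac12-1=-\frac32$ for $\delta$. This agrees with \eqref{gamma}, which was obtained from $A^{(1)}$ without assuming single-valuedness. The second term gives
\beq
\gamma(\delta)=-\tfrac34\delta^3+\left(\tfrac{23}8-3\zeta(3)\right)\delta^2+O(\delta)\,.
\label{oneloop}
\eeq
The single-valued family \eqref{AHdata} would need $(19+34\zeta(3))\,c^{(2)}=44+32\zeta(3)$. This has no rational solution, and localisation requires $c^{(2)}=0$ in any case. The mismatch in $\zeta(3)$ does not depend on the details of the unpaired frequencies: their sum is finite and has a rational expansion, so it cannot alter the closed string value $-3\zeta(3)$.

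\section{World-sheet correlator}
\label{sec:ws}

We now find the possible differences $B$ in the multi-valued ansatz. We call the integrand of $B$ simply $G$, and temporarily allow any power of $S+T$ in its denominators. The coefficients of the weight $n$ part $G_n$ still have degree $n-2$. We use the notation
\beq
x'=\frac x{x-1}\,,\qquad L_0=\log|x|\,,\qquad L_1=\log|1-x|\,,\qquad\partial_aL_{bw}=\delta_{ab}L_w\,,\qquad\partial=\partial_0+\partial_1\,.
\eeq
An MPL is continued along the real line through $0$, $1$ or $\infty$ by taking the absolute value inside the logarithms of its local expansion. Integration by parts against $x^{-S}(1-x)^{-T}$ gives, for any combination $f$ of MPLs,
\beq
f\,\frac{dx}x\simeq(\partial_1-T)(U+\partial)^{-1}f\,\frac{dx}{x(1-x)}\,.
\label{ibp}
\eeq
The inverse is a finite series, since $\partial$ lowers the weight.

\subsection{Terms of highest weight}
\label{sec:top}

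We first show that if the poles at $S=\delta$ have order at most $N$ for all large $\delta$, then $G$ contains no $\log^jx$ with $j\geq N$. This holds for coefficients that are arbitrary rational functions of $S,T$. Let $\sum_wR_w(S,T)L_w(x)$ multiply the highest power $\log^jx$, with each $w$ empty or ending in $1$, and clear denominators. If the poles of order $j+1$ vanish for large $\delta$, then
\beq
\sum_wR_w\big(x\tfrac{d}{dx},T\big)\left[(1-x)^{-T-1}L_w(x)\right]
\eeq
is a polynomial in $x$. For a longest word, $L_w$ appears here with the factor $R_w(x\frac d{dx},T)(1-x)^{-T-1}$. This factor is non-zero, as its Taylor coefficients are $R_w(n,T)(T+1)_n/n!$. For generic $T$ we have a contradiction, because $1$ and the functions $(1-x)^{-T}L_w$ are linearly independent over rational functions of $x$.

The case $N=0$ shows that the amplitude determines the integrand. By (i), $G$ is therefore crossing symmetric and has at most two powers of $\log x$.

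Next consider (ii). The factor $(-1)^\delta$ is produced by integrating from $0$ towards negative instead of positive $x$. After the change of variable $x\to x'$, condition (ii) says that
\beq
\int_0x^{-S}(1-x)^{-T}\left[\frac{G(S,T,x)}{U}\,\frac{dx}{x(1-x)}+\frac{G(S,U,x')}{T}\,\frac{dx}x\right]
\eeq
has no massive poles. We apply \eqref{ibp} to the second term and use the case $N=0$. The non-zero part $G_n$ of highest weight must then satisfy
\beq
G_n(S,T,x)=G_n(T,S,1-x)=G_n(S,U,x')\,.
\label{sym}
\eeq
These relations also follow from the monodromy relations \cite{APS}. The first expression has only powers of $U$ in its denominators, and the last only powers of $T$. Hence $G_n$ is polynomial in $S,T$, and $n\geq2$.

Weights five and six are controlled by the high energy limit. At fixed angle and $S\sim\sqrt\lambda$ the amplitude is dominated by a classical world-sheet \cite{AHN,ACHZ}. The $1/\lambda$ term of $\log A$ therefore grows like $S^3$, with a coefficient given by the classical action. Evaluate \eqref{ws} at the saddle $x=S/(S+T)$, and write $W=G^{(1)}_3$. A homogeneous integrand is determined by its values on the saddle, again by linear independence. The absence of an $S^4$ term thus gives $G^{(2)}_6=\frac12W^2$, and the $S^3$ term is then
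\beq
G_5^{(2)}-W\,G_2^{(1)}+\frac{x(1-x)}{2U}\left(\frac{dW}{dx}\right)^2.
\eeq
The classical open world-sheet is half of a closed one. This expression is consequently proportional to its analogue for the AdS Virasoro-Shapiro amplitude, which consists of SVMPLs \cite{AHVS}. So $G^{(2)}_5$ is single-valued. Both properties also hold for $A_\sv^{(2)}$ \cite{AH}. It follows that $G_6=0$ and that $G_5$ is single-valued. Appendix \ref{app:five} shows that (iv) and the classical term in \eqref{oneloop} then force $G_5=0$.

\subsection{Basis of functions on the real line}

By \eqref{sym}, the functions in $G_n$ return to themselves when continued once around the real projective line. We call such functions \emph{periodic}. SVMPLs are periodic, but we will see that the converse fails at weight four.

If $f$ is periodic, so are $\partial_0f$ and $\partial_1f$, and we can proceed weight by weight. At weight two, the form $L_0dL_1-L_1dL_0$ integrates to $2\zeta(2)$ on each of the three intervals. This excludes the dilogarithm and leaves $L_0^2$, $L_0L_1$, $L_1^2$ and $\zeta(2)$. Integrating these gives the cubic polynomials in $L_0,L_1$, the functions $\zeta(2)L_a$ and $\zeta(3)$, and $p(x)$, $p(1-x)$. Here $p$ is a multiple of the standard single-valued trilogarithm,
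\beq
p(x)=3\Li_3(x)-3L_0\Li_2(x)-L_0^2L_1\,,\qquad dp=L_0L_1dL_0-L_0^2dL_1\,.
\eeq
It obeys $p(1/x)=p(x)$ and $p(x)+p(1-x)+p(x')=3\zeta(3)$. We also define
\beq
m=2L_1-L_0\,,\qquad r=L_1(L_1-L_0)\,,\qquad q=p(1-x)-p(x')\,.
\eeq
Under $x\to1/x$ the functions $m,r,p$ are even, and $L_0,q$ are odd. From now on ``even'' refers to this inversion.

We need the even periodic functions with at most two powers of the logarithm at each of $0,1,\infty$. The only cubic that respects this bound is $L_0r$. At weight three the list is therefore
\beq
p\,,\qquad\zeta(2)m\,,\qquad\zeta(3)\,.
\label{basis3}
\eeq
At weight four the differential must be a combination of $p\,dm$, $q\,dL_0$ and $L_0r\,dL_0$, up to terms with zeta values. This gives the list
\beq
F_1\,,\quad F_2\,,\quad F_*\,,\quad\zeta(2)r\,,\quad\zeta(2)L_0^2\,,\quad\zeta(3)m\,,\quad\zeta(4)\,,
\label{basis4}
\eeq
where
\begin{align}
F_1&=m\,p+L_0^2r\,,&dF_1&=p\,dm+4L_0r\,dL_0\,,\nonumber\\
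F_2&=L_0q-L_0^2r+3\zeta(3)m\,,&dF_2&=(q-4L_0r)\,dL_0+3\zeta(3)dm\,,\\
F_*&=2L_{0001}+2L_{0010}-4L_{0011}+4\zeta(3)L_1\,,&dF_*&=\tfrac23(q-L_0r)\,dL_0+2\zeta(3)dm\,.\nonumber
\end{align}
The last function is \eqref{Fstar}. Its differential is even, so setting $F_*(1/x)=F_*(x)$ continues it correctly through $x=\pm1$, and it is periodic. The combinations of \eqref{basis4} that vanish at $x=0$ are spanned by the first four entries.

Including zeta values, the SVMPLs of weight four on the real line form a space of dimension eleven \cite{AH}. It is exhausted by the five quartics in $L_0,L_1$ and by the products of $L_a$ with $p(x)$, $p(1-x)$ and $\zeta(3)$. By the shuffle relations, any sum of products $\sum c_wL_w$ has $c_{0001}-3c_{0010}+3c_{0100}-c_{1000}=0$. For $F_*$ this combination equals $-4$. Hence $F_*$ is not single-valued.

\subsection{Ansatz}

Let $F$ be a combination of \eqref{basis4} and $H$ a combination of \eqref{basis3}. In analogy with the sum over channels in \cite{AHVS}, define
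\beq
B[F,H]=\int_0^1dx\,x^{-S}(1-x)^{-T}\left[\frac{(H-UF)(x')}{x(1-x)}-\frac{(H-TF)(x)}x-\frac{(H-SF)(1-x)}{1-x}\right].
\label{BFH}
\eeq
The one-form $dx\,[\ldots]$ changes sign under $(x\to1-x,\ S\leftrightarrow T)$ and under $(x\to x',\ T\leftrightarrow U)$. Conditions (i) and (ii) therefore hold exactly. By \eqref{ibp} and its crossed version, $B[F,H]$ has the form \eqref{ws}. The terms of highest weight due to $F$ and to $H$ are
\beq
S^2F(1-x)+T^2F(x)+U^2F(x')\qquad\text{and}\qquad-SH(1-x)-TH(x)-UH(x')\,.
\eeq
These are the general solutions of \eqref{sym} at weights four and three with the allowed logarithms. Subtracting a suitable $B[F,H]$ from $B$ thus leaves a remainder of weight at most two. By \eqref{sym}, its weight two part is $b_1(L_0^2-L_0L_1+L_1^2)+b_2\zeta(2)$.

We now impose (iii). Let $\phi_0(\log x)$ be the term of order $x^0$ in $F$. The pole of $B[F,H]$ at $S=0$ is that of $(T-U)\int_0^1dx\,x^{-S-1}\phi_0$. Its leading coefficient is proportional to $T$, whereas the triple pole of the remainder is proportional to $b_1/T$. They cannot cancel, so $b_1=0$. Since no solution has highest weight below two, the remainder is then $b_2\zeta(2)A^{(0)}$. The same comparison now gives $b_2=0$ and $\phi_0=0$. A constant in $H$ drops out of \eqref{BFH}, so
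\beq
B=B\big[a_1F_1+a_2F_2+aF_*+a_3\zeta(2)r\,,\ hp+e\zeta(2)m\big]
\label{six}
\eeq
with six rational coefficients. The term with $e$ is elementary:
\beq
B[0,m]=3\int_0^1x^{-S}(1-x)^{-T}(L_0dL_1-L_1dL_0)=3\,(2+S\partial_S+T\partial_T)A^{(0)}\,.
\eeq
It amounts to shifting $\lambda$ by a constant. It has $\Gamma=3\delta(1-\log x)$, and equals $6\zeta(2)$ at $S=T=0$.

\subsection{Solution}

For the other five terms in \eqref{six} we expand around $x=0$, with $L=\log x$:
\beq
F(x)=x\phi_1+x^2\phi_2+\ldots\,,\quad F(1-x)=\hat\phi+\ldots\,,\quad H(x)=x\chi_1+\ldots\,,\quad H(1-x)=\hat\chi+\ldots\,.
\eeq
The coefficients are the following polynomials in $L$:
\beq
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
F&\phi_1&\phi_2&\hat\phi\\\hline
F_1&3L^2-3L&-\frac14L^2+\frac{45}8L-6&6\zeta(3)L\\
F_2&-3L^2+3L-6\zeta(3)&-\frac34L^2-\frac98L-3\zeta(3)&6\zeta(3)L\\
F_*&4-2L-4\zeta(3)&-\frac14L-\frac14-2\zeta(3)&4\zeta(3)L+3\zeta(4)\\
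r&L&\frac12L+1&L^2
\end{array}
\eeq
For $H=p$ we have $\chi_1=L^2-3L+3$ and $\hat\chi=3\zeta(3)$. Using $x'=-x-x^2+\ldots$ and $\log|x'|=L+x+\ldots$, the square bracket in \eqref{BFH} becomes
\beq
S(\hat\phi-\phi_1)-2\chi_1-\hat\chi+x\left[T(2\phi_2-2\phi_1-\partial_L\phi_1)+O(T^0)\right]+O(x^2)\,.
\eeq
All higher terms are at most linear in $T$. The polar part at $S=\delta$ therefore has degree at most $\delta-1$. Inside \eqref{Gamma} we may replace $S$ by $\delta+\partial_L$, and we find
\beq
\Gamma=\delta(\delta-1)(2\phi_2-2\phi_1-\partial_L\phi_1)+\delta(\delta+\partial_L)(\hat\phi-\phi_1)-\delta(2\chi_1+\hat\chi)\,.
\label{Gammaformula}
\eeq
This gives
\beq
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
&\Gamma_2&\Gamma_1\\\hline
F=F_1&-\frac{19}2\delta^2+\frac{13}2\delta&\left(\frac{57}4+6\zeta(3)\right)\delta^2-\frac{69}4\delta\\
F=F_2&\frac{15}2\delta^2-\frac92\delta&\left(-\frac{21}4+6\zeta(3)\right)\delta^2+\frac{33}4\delta\\
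F=F_*&0&\left(\frac{11}2+4\zeta(3)\right)\delta^2-\frac72\delta\\
F=r&\delta^2&-2\delta^2+3\delta\\
H=p&-2\delta&6\delta
\end{array}
\eeq
As $\zeta(2)$ is irrational, the condition $\Gamma_2=0$ is equivalent to
\beq
a_3=0\,,\qquad(a_1,a_2,h)=\frac c{48}\,(15,19,6)
\eeq
for some rational $c$. At $S=T=0$ only $H$ contributes to \eqref{BFH}, and
\beq
B[0,p]\big|_{S=T=0}=2\int_0^1\frac{dy}y\,\big(p(-y)-p(y)\big)=-32\sum_{n\ \rm odd}\frac1{n^4}=-12\zeta(2)^2\,.
\eeq
We are left with three parameters $c,a,e$, whose effect is
\begin{align}
\Gamma_1&=c\left[\left(\tfrac{19}8+\tfrac{17}4\zeta(3)\right)\delta^2-\tfrac{11}8\delta\right]+a\left[\left(\tfrac{11}2+4\zeta(3)\right)\delta^2-\tfrac72\delta\right]-3e\,\zeta(2)\,\delta\,,\nonumber\\
B(0,0)&=\left(6e-\tfrac32c\right)\zeta(2)^2\,.
\label{family}
\end{align}

By \eqref{AHdata} and \eqref{oneloop}, the coefficient of $\delta^2$ in $\Gamma_1$ must be $\frac{11}2+4\zeta(3)$. Its rational part and its $\zeta(3)$ part give two independent equations, which fix $c$ and $a$. Localisation requires $B(0,0)=0$ and fixes $e$. The unique solution is
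\beq
a=1\,,\qquad c=0\,,\qquad e=0\,.
\eeq
Thus $B=B[F_*,0]$, which is \eqref{main}. The one-loop energy depends only on the local boundary conditions, so $a=1$ and $c=0$ hold for every $G_F$. Only the constant shift of $\lambda$ relies on \eqref{loc}.

To put the result in the form \eqref{ws}, we apply \eqref{ibp} with
\beq
D\equiv\partial F_*=2\Li_3-2L_0\Li_2-4S_{1,2}+4\zeta(3)\,,\qquad\partial^2F_*=-2r\,,\qquad\partial^3F_*=2(L_0-L_1)\,.
\eeq
The integrand is
\begin{align}
G^{(2)}={}&G^{(2)}_\sv+T^2F_*(x)+S^2F_*(1-x)+(S+T)^2F_*(x')+\frac{T^2D(x)+S^2D(1-x)}{S+T}\nonumber\\
&-4\zeta(3)(S+T)+2\,\frac{(L_0-L_1)(T^2L_1-S^2L_0)+SL_0+TL_1+1}{(S+T)^2}\,.
\label{G2}
\end{align}
The higher powers of $S+T$ have cancelled, so \eqref{G2} lies in the original ansatz \eqref{ansatz}. The new weight four term proportional to $ST$ is $2F_*(x')$, which is not single-valued. Since the integrand is unique, $A^{(2)}$ has no representation \eqref{ws} in terms of SVMPLs.

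\section{Checks}
\label{sec:checks}

The two halves of the calculation can be tested separately. We saw that \eqref{Eopen} reproduces the BPS energy and the dimensions extracted from $A^{(1)}$. Likewise, the terms with $c$ in \eqref{family} reproduce all the terms with $c^{(2)}$ in \eqref{AHdata}, which were found in \cite{AH} from an ansatz with 254 coefficients. We now turn to tests of the final amplitude.

\subsection{Low energy expansion}

The one-loop energy gave $c=0$ without any use of localisation. For any other value, \eqref{loc} would have required $e=c/4$, and $\pi^2$ would appear in $\gamma$. The ansatz for the dimensions in \cite{AH} excludes such a term, and the closed string spectrum \eqref{closed} has none. If $e=0$ is imposed from the start, we have three equations for the two unknowns $a,c$, and they are consistent.

The new term does affect the next order in $S,T$. Integrating the series \eqref{Fstar} and using the standard Euler sums of weight five gives
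\beq
\int_0^1\frac{dy}y\,F_*(y)=\int_0^1\frac{dy}y\,F_*(-y)=-2\zeta(5)\,.
\eeq
The integral in \eqref{main} is thus $-6\zeta(5)(S+T)+\ldots$, and
\beq
A^{(2)}(S,T)=48\zeta(2)^2+\tfrac{1827}4\zeta(5)\,(S+T)+\ldots\,.
\eeq
The second coefficient replaces $\alpha^{(2)}_{1,0}=\frac{1851}4\zeta(5)$ in the $D^6F^4$ term of \cite{AH}. The other coefficients of that term do not depend on it and are unchanged.

\subsection{OPE data}

By \eqref{shift}, the leading trajectory has
\beq
\gamma(\delta)=-\tfrac34\delta^3+\left(\tfrac{23}8-3\zeta(3)\right)\delta^2+\tfrac38\delta\,,
\eeq
where the linear term is a two-loop prediction. Equivalently,
\begin{align}
\Delta=\sqrt\delta\,\lambda^{\frac14}\bigg[1&+\frac1{\sqrt\lambda}\left(\frac{3\delta}4-\frac34+\frac1{2\delta}\right)\nonumber\\
&+\frac1\lambda\left(-\frac{21\delta^2}{32}+\frac{4-3\zeta(3)}2\,\delta-\frac{15}{32}+\frac3{8\delta}-\frac1{8\delta^2}\right)+O(\lambda^{-\frac32})\bigg]\,.
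\end{align}
For $F_*$, equation \eqref{Gammaformula} gives $\Gamma_0=(3\zeta(4)+8\zeta(3)-\frac{21}2)\delta^2+\frac{17}2\delta$. The OPE coefficients on this trajectory are therefore
\beq
f_4=f_4^{\,\sv}+\left[\big(3\zeta(4)+12\zeta(3)-5\big)\delta^2+5\delta\right]f_0\,,
\eeq
with $f_4^{\,\sv}$ the value in \cite{AH}. The failure of single-valuedness is visible in the CFT data through $\zeta(4)$.

The subleading operators provide an independent test. The only double logarithm at $x=0$ in the new term comes from $F_*(1-x)\supset-L_1^2\log^2x$. It produces the triple pole
\beq
-\frac{2\delta^2}{(\delta-S)^3}\,\frac{d^2}{dT^2}\frac{(T+1)_{\delta-1}}{\delta!}\,,
\eeq
which first appears at $\delta=3$, where it equals $-6/(3-S)^3$. By \eqref{kernel}, a scalar contributes $4f_0\tau_2^2/(\delta-S)^3$. The value $\langle f_0\tau_2^2\rangle_{3,0}=\frac{269}{96}$ of \cite{AH} is thus replaced by $\frac{269}{96}-\frac32a$. The flat amplitude and its first correction \cite{ACHZ} give $\langle f_0\rangle_{3,0}=\frac5{32}$ and $\langle f_0\tau_2\rangle_{3,0}=\frac5{\sqrt3}\langle f_0\rangle_{3,0}$. For $c=0$ we obtain
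\beq
\Big\langle f_0\big(\tau_2-\tfrac5{\sqrt3}\big)^2\Big\rangle_{3,0}=\tfrac{269}{96}-\tfrac32a-\tfrac{125}{96}=\tfrac32(1-a)\,.
\eeq
Unitarity requires $a\leq1$, and the value obtained from the one-loop energy saturates this bound exactly. Every scalar at this level with $f_0\neq0$ has $\tau_2=5/\sqrt3$. The variance also vanishes for the lowest degenerate scalars of the closed string \cite{AHVS,Afact}, but it does not for $A^{(2)}_\sv$.

\section{Conclusions}
\label{sec:conc}

We have shown that the one-loop energy of the folded open string is half that of the closed string plus an elementary boundary term. This result confirms the first curvature correction of the AdS Veneziano amplitude and excludes the single-valued second correction. Within the multi-valued ansatz it leads to the unique solution \eqref{main}. The classical terms of the integrand remain single-valued. Single-valuedness is lost at weight four, where world-sheet loops first enter $G^{(2)}$ and where periodic functions on the real line first differ from SVMPLs.

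We have not computed the third correction. A natural ansatz would combine the classical exponent of \cite{Afact} with a remainder built from periodic functions. It would also be worthwhile to apply the one-loop test to the $AdS_4$ amplitudes of \cite{CDFP}, which assume single-valuedness at the same order, and to derive $F_*$ directly from a determinant on the disk.

We end with a conjecture. The coefficient of $\delta$ in $\Delta^2$ is $\sqrt\lambda-\frac32+\frac3{8\sqrt\lambda}+\ldots$. These are the first terms at strong coupling of
\beq
\frac{\sqrt\lambda\,I_2(\sqrt\lambda)}{I_1(\sqrt\lambda)-\frac12\sqrt\lambda}\,.
\eeq
At weak coupling this function is $2+\lambda/12+\ldots$, which matches the one-loop anomalous dimension $\frac{\lambda}{4\pi^2}\sum_{j=1}^\delta\frac1j$ of a twist two meson, continued to small spin. We conjecture that it is the open string analogue of Basso's exact slope function \cite{Basso}. We have not derived it, and nothing above relies on it.

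\appendix

\section{Absence of weight five terms}
\label{app:five}

Suppose that $G_5$ is single-valued, obeys \eqref{sym} and has at most double logarithms. Since $S^3,T^3,U^3$ and $V=\frac12(S-T)(T-U)(U-S)$ form a basis of cubics,
\beq
G_5=S^3\Phi(1-x)+T^3\Phi(x)+U^3\Phi(x')+V\,\Psi(x)\,.
\eeq
Here $\Phi$ is even, and $\Psi$ changes sign under both $x\to1-x$ and $x\to x'$. The derivatives of $\Phi$ and $\Psi$ are SVMPLs of weight four. On the nine such functions without zeta values, the absence of cubic logarithms imposes two conditions at each of $0,1,\infty$. These are independent, and leave the span of $F_1(x)$, $F_1(1-x)$ and $F_1(x')$. Hence
\begin{align}
d\Phi={}&\tfrac23y_1\big[F_1(x)+F_1(1-x)+F_1(x')\big]dm+y_2F_1(x)\,dm\nonumber\\
&+y_3\big[F_1(1-x)-F_1(x')\big]dL_0+\zeta(3)\,d(\alpha L_0^2+\beta r)\,,\label{PhiPsi}\\
d\Psi={}&y_4\big[F_1(x')\,d\log|x'|-F_1(x)\,dL_0+F_1(1-x)\,dL_1\big]+y_5\,\zeta(3)(L_0dL_1-L_1dL_0)\,.\nonumber
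\end{align}

In \eqref{ws}, a power $x^n$ multiplies the flat amplitude by $(-S)_n/(-S-T)_n$, and logarithms act as $S$-derivatives. In an expansion at large $T$, the terms of highest degree are therefore obtained by setting $x=S/(S+T)$. We parametrise this locus by
\beq
x=1-e^{-v}\,,\qquad(S,T,U)=\left(2\sinh\tfrac v2\,,\ e^{-v/2},\ -e^{v/2}\right),\qquad\Lambda=\log|v|\,.
\eeq
Then $x\to x'$ is $v\to-v$, and $G_5$ is odd in $v$. A term of order $v$ would give poles of degree $\delta+1$ in $T$, so it must vanish. The terms $v^3\Lambda^2$ and $v^3\Lambda$ then give the $\delta^3$ terms of $\Gamma_2$ and $\Gamma_1$. The first vanishes by (iv). The second vanishes because \eqref{AHdata} already has the classical term of \eqref{oneloop}.

We integrate \eqref{PhiPsi} using $L_1=-v$, $L_0=\Lambda-\frac v2+\frac{v^2}{24}+O(v^4)$ and
\begin{align}
F_1(x)&=v(3\Lambda^2-3\Lambda)-v^2\left(\tfrac74\Lambda^2-\tfrac{33}8\Lambda+\tfrac92\right)+v^3\left(\tfrac1{12}\Lambda^2+\tfrac{19}{72}\Lambda-\tfrac{11}{16}\right)+\ldots\,,\nonumber\\
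F_1(1-x)&=6\zeta(3)\left(\Lambda+\tfrac{v^2}{24}\right)+v^2\left(2\Lambda^2-\tfrac32\Lambda\right)+\ldots\,.
\end{align}
The vanishing of $\zeta(3)v\Lambda^2$ and $\zeta(3)v^3\Lambda^2$ in $G_5$ fixes $\alpha=2y_1-3y_3$ and $\beta=-4y_1-6y_2$. Four further coefficients of $G_5$, none of which involves $y_5$, are
\beq
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&y_1&y_2&y_3&y_4\\\hline
[v\Lambda^2]&0&-6&6&-6\\
2[\zeta(3)v\Lambda]+[\zeta(3)v]&-36&-24&6&-6\\
{}[v^3\Lambda^2]&-\frac12&-\frac{79}{72}&\frac{169}{72}&\frac{88}9\\
{}[v^3\Lambda]&\frac{37}{12}&\frac{1499}{144}&-\frac{1169}{144}&-\frac{2225}{72}
\end{array}
\eeq
where $[\,\cdot\,]$ is the rational coefficient of the indicated term. The first two rows vanish on the span of $(-\frac12,1,1,0)$ and $(0,0,1,1)$. On these vectors the last two rows take the values $(\frac32,\frac34)$ and $(\frac{97}8,-\frac{1873}{48})$, which are linearly independent. Hence $y_1=\ldots=y_4=0$. The term of order $v$ then also removes $y_5$ and the constant $\zeta(5)$ in $\Phi$, so $G_5=0$.

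\end{document}
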